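\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}

\title[Outer billiards by one recurrence]
{Dissipative outer billiards: triangles and squares by one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Magno, Gaiv\~ao and Gutkin proved that the dissipative outer billiard
about a triangle or a square is asymptotically periodic, and listed its
periodic orbits for every contraction rate. We give a short, self-contained
proof. In suitable coordinates, both billiards obey a three-term recurrence
whose terms exceed $1$. Replacing these terms by $1$ shows that itineraries
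are eventually periodic and yields the exact bifurcation values. The same
argument gives persistency under small changes of the vertices and the
rates, for triangles as well as for the square.
\end{abstract}

\maketitle

\section{Introduction and motivation}
\label{intro}

Let $P\subset\Cc$ be a convex $k$-gon with vertices $w_i$, $i\in\Zz_k$, in
cyclic order. Up to $k$ singular half-lines, the exterior of $P$ is the
disjoint union of the open cones
\begin{equation}\label{eq:cone}
A_i=\{w_i+\alpha(w_{i-1}-w_i)+\beta(w_i-w_{i+1}) : \alpha,\beta>0\}.
\end{equation}
The \emph{outer billiard} about $P$, made popular by Moser~\cite{Mo},
reflects each cone in its apex. If the reflection is followed by a
contraction of rate $\la\in(0,1)$ towards the apex, one obtains the
\emph{dissipative outer billiard}
\begin{equation}\label{eq:T}
T(z)=-\la z+(1+\la)w_i,\qquad z\in A_i.
\end{equation}

For almost every pair $(P,\la)$, finitely many periodic orbits attract all
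orbits of $T$~\cite{Ga}, but some pairs have attracting Cantor
sets~\cite{J2}. Smooth tables are studied in~\cite{BBC}. For triangles and
for the square, Del Magno, Gaiv\~ao and Gutkin determined the attractor for
every $\la$~\cite[Corollaries~4.13 and~5.6]{DGG}. With the notation
\[
q=1/\la,\qquad c_n=q^n+q^{-n},
\]
their result reads as follows. The square has one orbit of period $4n$ for
each $n\ge1$ with $c_n-1<q$. A triangle has one orbit of period $3n$ for each
odd $n\ge1$ with $c_n-1<q$, and one of period $6n$ for each even $n\ge2$ with
$c_n^2-c_n-1<q$. Every orbit converges to one on this finite list. They also
showed that, away from the bifurcation values of $\la$, the picture for the
square survives small changes of the vertices and of the rate used at each
vertex~\cite[Theorem~6.1]{DGG}. We reprove all these statements.

Two approaches are known to us. In~\cite{DGG}, the map is factored by the
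symmetry of the table and induced on a strip. The strip is cut into
infinitely many cells, the images of the cells are estimated, and the
periodic points of the branches are tested against the cell boundaries.
Jeong~\cite{J1,J3} observed that the index of the periodic tiles of the
conservative billiard is a Lyapunov function for $T$. This shows quickly that
itineraries are eventually periodic, but it does not tell which itineraries
occur. He settled that question for the square, independently of~\cite{DGG},
by computing each candidate orbit and checking it
geometrically~\cite[Appendix]{J3}. Both proofs need a separate argument at
the bifurcation values, where a candidate orbit meets the singular
half-lines. For the triangle, we know of no proof of the complete list other
than the original one.

From~\cite{DGG} we keep the idea of observing an orbit at its returns to a
strip, called \emph{turns} below, and of showing that the return times are
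monotone. The new ingredient is to place the table as the square $[\la,1]^2$,
or as half of it. The motion between turns is then multiplication by a power
of $\la$, and the billiard reduces to the scalar recurrence~\eqref{eq:rec}.
This simplifies the proof in three ways:
\begin{enumerate}
\item no cells or tiles have to be described;
\item the monotonicity of the return times, the finiteness of the attractor
and the bifurcation values all come from the single inequality $x_j>1$ for
the terms of the recurrence, and since it is strict, the bifurcation values
need no separate treatment;
\item with $x_j\ge1$ instead, the same lines control orbits that meet the
singular half-lines, which is what persistency requires.
\end{enumerate}
No result of the cited papers is used in the proofs.

Section~\ref{general} derives the recurrence. Sections~\ref{triangle}
and~\ref{square}, which can be read in either order, apply it to the two
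tables. Persistency is proved in Section~\ref{persistency}, and
Section~\ref{conclu} contains two comments. The Appendix converts the
inequalities above into intervals of $\la$.

\section{General results}
\label{general}

A \emph{true orbit} is an infinite forward orbit of $T$, so all its points
lie in the open cones. Periodic orbits are understood to be true orbits, and
periods to be least periods.

\begin{defn}
The map $T$ is \emph{asymptotically periodic} if it has finitely many
periodic orbits and every true orbit converges to one of them. The union
$\omega(T)$ of the $\omega$-limit sets of the true orbits is then the set of
periodic points.
\end{defn}

We also follow orbits through the boundaries of the cones, much as
in~\cite[Section~6]{DGG} and~\cite[Appendix]{J3}.

\begin{defn}
A \emph{weak orbit} is a sequence $(z_t,i_t)_{t\ge0}$ such that
\[
z_t\in\overline{A_{i_t}},\qquad
z_{t+1}=-\la z_t+(1+\la)w_{i_t},\qquad i_{t+1}\ne i_t.
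\]
Its \emph{steps} are the numbers $s_t\in\{1,\dots,k-1\}$ with
$i_{t+1}=i_t+s_t$ in $\Zz_k$.
\end{defn}

Every true orbit is a weak orbit, because $T(A_i)$ is the cone opposite to
$A_i$. From now on, $P$ is a triangle or a square. All constructions are
affine, so ``square'' may be read as ``parallelogram''.

\subsection{Charts}

Let \emph{chart $i$} be the system of affine coordinates $(u,v)$ in which
\[
w_{i-2}=(\la,\la),\qquad w_{i-1}=(1,\la),\qquad w_i=(1,1).
\]
In this chart, $A_i$ is a set $A$ independent of $i$, and~\eqref{eq:T}
becomes
\[
F_0(u,v)=(1+\la-\la u,\ 1+\la-\la v).
\]
Let $R$ be the change of coordinates from chart $i$ to chart $i+1$, and put
$F_s=R^s\circ F_0$. We have the following table, in which $R$ is verified by
evaluating it at $w_{i-1},w_i,w_{i+1}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \text{triangle} & \text{square}\\ \hline
A & u>1,\ \ v<u & u>1,\ \ v<1\\
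R(u,v) & (1-u+v,\ 1+\la-u) & (v,\ 1+\la-u)\\
F_1(u,v) & (1+\la u-\la v,\ \la u) & (1+\la-\la v,\ \la u)\\
F_2(u,v) & (\la v,\ \la-\la u+\la v) & (\la u,\ \la v)
\end{array}
\]
Given a weak orbit, let $p_t=(u_t,v_t)$ be the coordinates of $z_t$ in chart
$i_t$. Then $p_t\in\overline A$ and $p_{t+1}=F_{s_t}(p_t)$.

\subsection{The recurrence}

For the square, the step $3$ never occurs, since it would give
$u_{t+1}=\la v_t<1$. For the triangle, the steps $22$ never occur in
succession, since they would give $u_{t+2}=\la^2(1-u_t+v_t)<1$.

By a \emph{block} we mean the word $2$ for the square, and the word $12$ for
the triangle. Apart from possibly its first letter, the word $s_0s_1\cdots$
thus splits uniquely into blocks and single letters $1$. We call the times of
these single letters \emph{turns}. By the table, $F_2(p)=\la p$ for the
square and $F_2(F_1(p))=\la^2p$ for the triangle. In other words,
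\emph{a block of length $d$ multiplies the coordinates by $\la^d$.}

Since $u_t\ge1$, no run of blocks is infinite. Hence there are infinitely
many turns $t_0<t_1<\cdots$. Define
\[
m_j=t_j-t_{j-1},\qquad x_j=u_{t_j}.
\]
We call the positive integers $m_j$ the \emph{gaps}. For the triangle, they
are odd. Moreover,
\begin{equation}\label{eq:pos}
x_j\ge1\ \text{ for weak orbits},\qquad x_j>1\ \text{ for true orbits}.
\end{equation}

\begin{proposition}
Every weak orbit satisfies, for $j\ge1$,
\begin{equation}\label{eq:rec}
q^{m_{j+1}}x_{j+1}+q^{-m_j}x_{j-1}=
\begin{cases}
q+x_j & \text{for the triangle},\\
q+1 & \text{for the square}.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Only blocks lie between consecutive turns, so
$p_{t_{j+1}}=\la^{m_{j+1}-1}F_1(p_{t_j})$ for $j\ge0$. The second components
of these equations give $v_{t_j}=q^{-m_j}x_{j-1}$ for $j\ge1$. The first
components say that $q^{m_{j+1}}x_{j+1}+v_{t_j}$ equals $q+x_j$ or $q+1$,
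respectively.
\end{proof}

Exponents will be compared by means of the following fact.

\begin{lemma}\label{le:exp}
Let $b>0$ and $r,s\ge0$. If $q^a+q^{-b}\le q^r+q^s$, then $a<b+r+s$.
\end{lemma}

\begin{proof}
We have $q^{b+r+s}+q^{-b}-q^r-q^s=q^{-b}(q^{b+r}-1)(q^{b+s}-1)>0$.
\end{proof}

\subsection{Periodic orbits}

We now pass from the recurrence back to $T$.

\begin{lemma}\label{le:per}
Let $(m_j,x_j)_{j\in\Zz}$ solve~\eqref{eq:rec}, with positive integers $m_j$.
For the square, assume that the solution is constant and that $1<x_j<q$. For
the triangle, assume that it is constant, or $2$-periodic with $m_0\ne m_1$,
that the $m_j$ are odd, and that $1<x_j<q^2$. Let $L$ be the sum of the $m_j$
over one period. Then $T$ has a periodic orbit of period $kL$, which attracts
every weak orbit whose gaps eventually agree with a shift of $(m_j)$.
\end{lemma}

\begin{proof}
Put $Z_j=(x_j,\la^{m_j}x_{j-1})$. The recurrence says that
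$Z_j=\la^{m_j-1}F_1(Z_{j-1})$. So $Z_{j-1}$ is carried to $Z_j$ by the word
$W_j$ of length $m_j$ consisting of a letter $1$ followed by blocks. We check
that all points reached on the way lie in $A$.

For the square, these points are $q^rZ_j$ with $0\le r<m_j$. They satisfy
$u>1$ and $v\le\la x_{j-1}<1$.

For the triangle, each is either $q^rZ_j$ with $0\le r<m_j$, or the image of
such a point under $F_1$. The points $q^rZ_j$ satisfy $u>1$ and
$v\le\la x_{j-1}<q$. They also satisfy $v<u$, because
$x_j-\la^{m_j}x_{j-1}=q^{m_{j+1}}x_{j+1}-q>0$. Their images $(u',v')$
therefore satisfy $u'-1=\la(u-v)>0$ and $u'-v'=1-\la v>0$.

Hence the point with coordinates $Z_0$ in chart $0$ has a true orbit $\Gamma$
with steps $W_1W_2\cdots$. Its gaps are the $m_j$, so this word has least
period $L$. In $L$ steps the coordinates return, while the index of the chart
advances by $2L-1$ modulo $4$ for the square, and by $1$ or $2$ modulo $3$
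for the triangle. This advance generates $\Zz_k$. Thus $\Gamma$ has period
$kL$, and every cone contains a point of $\Gamma$ with steps $W_1W_2\cdots$.

A weak orbit as in the statement has these same steps from some time on. It
then uses the same vertices as some point of $\Gamma$, and the distance
between the two is multiplied by $\la$ at each step.
\end{proof}

By Lemma~\ref{le:roots}, there are strictly increasing sequences
$0=\la_1<\la_2<\cdots$ and $0<\mu_2<\mu_4<\cdots$, both tending to $1$, such
that
\begin{equation}\label{eq:thr}
c_n-1<q\iff\la_n<\la,\qquad c_n^2-c_n-1<q\iff\mu_n<\la,
\end{equation}
and likewise with equalities. The \emph{bifurcation values} of the square are
the $\la_n$. Those of the triangle are the $\la_n$ with $n$ odd and the
$\mu_n$ with $n$ even.

\section{Triangular billiards}
\label{triangle}

In this section $P$ is a triangle, and $E_j$ denotes equation~\eqref{eq:rec}.

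\begin{lemma}\label{le:tri}
The gaps of a weak orbit eventually alternate between $n-\de$ and $n+\de$ for
some $n\ge1$, where $\de=0$ if $n$ is odd and $\de=1$ if $n$ is even.
Moreover,
\begin{equation}\label{eq:tri}
c_n^2-1\le q+q^{1-\de}c_n,
\end{equation}
and the inequality is strict for a true orbit.
\end{lemma}

\begin{proof}
In the combination $E_j+q^{m_{j+1}}E_{j+1}$, both $x_j$ and $x_{j+1}$ cancel:
\begin{equation}\label{eq:two}
q^{m_{j+1}+m_{j+2}}x_{j+2}+q^{-m_j}x_{j-1}=q+q^{m_{j+1}+1}.
\end{equation}
By~\eqref{eq:pos} and Lemma~\ref{le:exp}, we get $m_{j+2}<m_j+2$. The gaps
are odd, so $m_{j+2}\le m_j$. Hence they eventually alternate between two odd
numbers $n-\de$ and $n+\de$, with integers $n\ge1$ and $\de\ge0$.

Take a large $j$ with $m_j=n+\de$, and add $q^{-m_j}E_{j-1}$
to~\eqref{eq:two}:
\[
q^{2n}x_{j+2}+x_j+q^{-2n}x_{j-2}=q+q^{1-\de}c_n.
\]
As $q^{2n}+1+q^{-2n}=c_n^2-1$, inequality~\eqref{eq:tri} and its strictness
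follow from~\eqref{eq:pos}. If $\de\ge2$, then~\eqref{eq:tri} gives
$c_n(c_n-\la)\le q+1$, which is impossible because $c_n>2$ and
$c_n-\la\ge c_1-\la=q$. So $\de\in\{0,1\}$, and $n+\de$ is odd.
\end{proof}

\begin{theorem}\label{th:tri}
For every triangle and every $\la\in(0,1)$, the map $T$ is asymptotically
periodic. It has one orbit of period $3n$ for each odd $n$ with $\la_n<\la$,
one orbit of period $6n$ for each even $n$ with $\mu_n<\la$, and no other
periodic orbit. If $\la$ is not a bifurcation value, then every weak orbit
converges to one of these orbits.
\end{theorem}

\begin{proof}
Inequality~\eqref{eq:tri} is equivalent to $c_n-1\le q$ for odd $n$, and to
$c_n^2-c_n-1\le q$ for even $n$. By~\eqref{eq:thr}, it holds strictly for
exactly the finitely many $n$ in the statement, and it is an equality only at
a bifurcation value.

Suppose that it holds strictly for $n$. The two numbers
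\[
x_\pm=\frac{q+q^{1\mp\de}c_n}{c_n^2-1}
\qquad\text{satisfy}\qquad q^{\pm\de}c_n\,x_\pm=q+x_\mp .
\]
This means that alternating the pairs $(n+\de,x_+)$ and $(n-\de,x_-)$ gives a
solution of~\eqref{eq:rec}, which is constant if $\de=0$. Also,
\[
1<x_+\le x_-<\frac{q^2(1+c_n)}{c_n^2-1}=\frac{q^2}{c_n-1}<q^2 .
\]
Lemma~\ref{le:per} provides a periodic orbit $\Gamma_n$, of period $3n$ if
$\de=0$ and $6n$ if $\de=1$. By Lemmas~\ref{le:tri} and~\ref{le:per}, every
true orbit converges to some $\Gamma_n$, and so does every weak orbit if
$\la$ is not a bifurcation value. Finally, a periodic orbit that converges to
$\Gamma_n$ coincides with it.
\end{proof}

\section{Square billiard}
\label{square}

For the square, a single instance of the recurrence suffices.

\begin{theorem}\label{th:sq}
Let $P$ be a square and $\la\in(0,1)$, and define $N$ by
$\la_N<\la\le\la_{N+1}$. Then $T$ is asymptotically periodic and has exactly
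$N$ periodic orbits, of periods $4,8,\dots,4N$. If $\la$ is not a bifurcation
value, then every weak orbit converges to one of these orbits.
\end{theorem}

\begin{proof}
By~\eqref{eq:pos} and~\eqref{eq:rec}, every weak orbit satisfies
\[
q^{m_{j+1}}+q^{-m_j}\le q+1,
\]
with strict inequality for a true orbit. Lemma~\ref{le:exp} gives
$m_{j+1}\le m_j$. So the gaps are eventually equal to some $n$, and
$c_n\le q+1$. This inequality is strict if the orbit is true, or if $\la$ is
not a bifurcation value. In either case $n\le N$, by~\eqref{eq:thr}.

Conversely, let $n\le N$. Then $m_j=n$, $x_j=(q+1)/c_n$
solves~\eqref{eq:rec}, and $1<x_j<(q+1)/2<q$. Lemma~\ref{le:per} provides an
orbit $\Gamma_n$ of period $4n$ that attracts all weak orbits whose gaps are
eventually $n$. Thus $\Gamma_1,\dots,\Gamma_N$ attract all the orbits
claimed, and in particular there is no other periodic orbit.
\end{proof}

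\section{Persistency}
\label{persistency}

Let $P'$ be a convex $k$-gon with vertices $w_i'$ and cones $A_i'$, and let
$\rho_i\in(0,1)$ for $i\in\Zz_k$. Define
\[
T'(z)=-\rho_iz+(1+\rho_i)w_i',\qquad z\in A_i'.
\]
We say that $T'$ is \emph{$\eta$-close} to $T$ if $|w_i'-w_i|<\eta$ and
$|\rho_i-\la|<\eta$ for all $i$.

\begin{theorem}\label{th:pers}
Let $P$ be a triangle or a square, and suppose that $\la\in(0,1)$ is not one
of its bifurcation values. Given $\epsilon>0$, there is $\eta>0$ such that
for every $T'$ that is $\eta$-close to $T$,
\begin{enumerate}
\item $T'$ is asymptotically periodic;
\item there is a bijection $\omega(T)\to\omega(T')$ that conjugates $T$ to
$T'$ and moves each point by less than $\epsilon$.
\end{enumerate}
\end{theorem}

In particular, the number and the periods of the periodic orbits do not
change, and the two limit sets are within Hausdorff distance less than
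$\epsilon$. For the square, this is deduced in~\cite{DGG} from a criterion of
Catsigeras and Budelli~\cite{CB}. We follow their principle, that an
attractor which avoids the discontinuities is stable, but argue directly.

\begin{proof}
Choose disjoint closed discs $D_z$ centred at the points $z\in\omega(T)$,
with a common radius less than $\epsilon$, each contained in an open cone.
Let $U$ be the union of their interiors. The map $T$ sends $D_z$ into the
interior of $D_{T(z)}$. So, for small $\eta$, each $D_z$ lies in a cone of
$P'$, and $T'$ contracts it into $D_{T(z)}$. By the contraction principle,
each cycle of discs contains exactly one periodic orbit of $T'$. This orbit
has one point in each disc of the cycle, and it attracts these discs. It
remains to show that, for small $\eta$, every true orbit of $T'$ meets $U$.

If not, there are maps $T'_\nu$ that are $1/\nu$-close to $T$ and have true
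orbits avoiding $U$. For large $\nu$ we have $|T'_\nu(z)|\le a|z|+b$, where
$a=(1+\la)/2$ and $b=2+2\max_i|w_i|$. After discarding an initial segment of
each orbit, we may therefore assume that all of them lie in the disc
$|z|\le1+b/(1-a)$. Pass to a diagonal subsequence along which, for every $t$,
the $t$-th point converges to some $z_t$ and the index of its cone is
eventually some $i_t$.

The coefficients $\alpha,\beta$ in~\eqref{eq:cone} depend continuously on the
point and the vertices, so $z_t\in\overline{A_{i_t}}$. The other two
conditions defining a weak orbit also pass to the limit. Thus $(z_t,i_t)$ is
a weak orbit of $T$ that avoids the open set $U$. This contradicts
Theorem~\ref{th:tri} or Theorem~\ref{th:sq}.
\end{proof}

\section{Concluding remarks}
\label{conclu}

The charts have a dynamical meaning. During a run of blocks, the orbit uses
only two vertices $w_i$ and $w_{i-2}$, so it follows the dissipative billiard
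about a segment. That billiard has an attracting orbit of period
two~\cite[Section~2]{DGG}, and the origin of chart $i$ is one of its points.
This is why blocks act by scalar multiplication.

It was noticed in~\cite[Remark~5.7]{DGG} that, for odd $n$, the orbit of
period $3n$ of the triangle and the orbit of period $4n$ of the square appear
at the same rate. The recurrence explains this. These orbits appear when a
constant solution crosses the value $x_j=1$, and at that value the two cases
of~\eqref{eq:rec} are the same equation.

\appendix
\section{}

\begin{lemma}\label{le:roots}
There are strictly increasing sequences $0=\la_1<\la_2<\cdots$ and
$0<\mu_2<\mu_4<\cdots$, tending to $1$, such that for all $\la\in(0,1)$ the
number $q-(c_n-1)$ has the sign of $\la-\la_n$ and, for even $n$, the number
$q-(c_n^2-c_n-1)$ has the sign of $\la-\mu_n$.
\end{lemma}

\begin{proof}
Let $f(q)$ be $c_n-1$ or $c_n^2-c_n-1$, regarded as a function of $q\ge1$. It
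is a strictly increasing convex function of $c_n\ge2$, and $c_n$ is strictly
convex in $q$. So $f$ is strictly convex, with $f(1)=1$ and $f'(1)=0$. The
slope $\sigma(q)=(f(q)-1)/(q-1)$ therefore increases strictly from $0$, and
$q-f(q)$ has the sign of $1-\sigma(q)$.

For $f=c_1-1$ we have $\sigma=1-1/q<1$, so $\la_1=0$. In all other cases
$\sigma\to\infty$ as $q\to\infty$. Then $\sigma=1$ at exactly one point,
which we call $1/\la_n$ or $1/\mu_n$. For fixed $q>1$, the slope increases
strictly to infinity with $n$. Hence these points decrease strictly to $1$.
\end{proof}

Clearing denominators shows that $\la_n$ and $\mu_n$ are the roots in $[0,1)$
of
\[
\la^{2n}-\la^n-\la^{n-1}+1
\qquad\text{and}\qquad
\la^{4n}-\la^{3n}+\la^{2n}-\la^{2n-1}-\la^n+1,
\]
respectively. They are thus the numbers called $\la_n$ and $\gamma_{n-1}$
in~\cite[Appendix]{DGG}.

\begin{thebibliography}{9}

\bibitem{BBC}
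L.~Baracco, O.~Bernardi, A.~Chavez Caliz, C.~Fierobe, A.~Sorrentino and
S.~Tabachnikov, \emph{Dissipative outer area billiards}, arXiv:2612.25586.

\bibitem{CB}
E.~Catsigeras and R.~Budelli, \emph{Topological dynamics of generic piecewise
continuous contractive maps in $n$ dimensions}, arXiv:1003.2674.

\bibitem{DGG}
G.~Del Magno, J.~P.~Gaiv\~ao and E.~Gutkin, \emph{Dissipative outer
billiards: a case study}, arXiv:1310.4724. Statement numbers refer to the
arXiv text.

\bibitem{Ga}
J.~P.~Gaiv\~ao, \emph{Asymptotic periodicity in outer billiards with
contraction}, arXiv:1707.01151.

\bibitem{J1}
I.-J.~Jeong, \emph{Outer billiards with contraction}, undergraduate thesis,
Brown University.

\bibitem{J2}
I.-J.~Jeong, \emph{Outer billiards with contraction: attracting Cantor sets},
arXiv:1501.05934.

\bibitem{J3}
I.-J.~Jeong, \emph{Outer billiards with contraction: regular polygons},
arXiv:1502.02359.

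\bibitem{Mo}
J.~Moser, \emph{Is the solar system stable?}, Math. Intelligencer \textbf{1}
(1978), 65--71.

\end{thebibliography}

\end{document}
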